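\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\Large The K\H{o}nig-Egerv\'ary Property for Paths of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\nu_k(G)$ be the largest number of disjoint paths of order $k$ in a graph $G$,
and let $\tau_k(G)$ be the smallest number of vertices meeting all such paths.
Bessy, Ochem, and Rautenbach studied the class ${\cal G}_k$ of graphs
all of whose induced subgraphs satisfy $\nu_k=\tau_k$.
We show, for every $k$ and with no assumption on the girth, that a graph belongs to ${\cal G}_k$
if and only if each induced subgraph $F$ has at least $k\tau_k(F)$ vertices,
and satisfies $\nu_k(F)=\tau_k(F)$ whenever $\nu_k(F)\leq 7$.
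This follows from a structure theorem for the blocks of these graphs.
We also disprove, for every $k\geq 42$, the conjecture of the same authors
that ${\cal G}_k$ is closed under taking subgraphs.
\end{abstract}

{\small
\begin{tabular}{lp{12cm}}
\textbf{Keywords:} & K\H{o}nig-Egerv\'ary theorem; path packing; $k$-path vertex cover; hereditary class
\end{tabular}
}

\section{Introduction}

By the K\H{o}nig-Egerv\'ary theorem \cite{k,e},
the matching number $\nu(H)$ and the vertex cover number $\tau(H)$ agree for every bipartite graph $H$.
The minimal graphs in which they differ are therefore the odd cycles,
and these fail simply because they have fewer than $2\tau(H)$ vertices.
We show that, for paths of any order,
a shortage of vertices explains every minimal failure whose packing number exceeds an absolute constant.

Graphs are finite and simple, $n(G)$ is the order of $G$, and $\|P\|$ is the length of a path $P$.
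We use the terminology of Bessy, Ochem, and Rautenbach \cite{bor}.
A {\it $k$-path} is a path with $k$ vertices, which need not be induced.
A {\it $k$-matching} is a family of disjoint $k$-paths,
and a {\it $k$-vertex cover}, or just {\it cover}, is a vertex set meeting all $k$-paths.
Their maximum and minimum sizes are $\nu_k(G)$ and $\tau_k(G)$, respectively.
The class ${\cal G}_k$ consists of the graphs whose induced subgraphs all satisfy $\nu_k=\tau_k$.
Replacing each edge of a multigraph $H$ by a path of length $j$ yields $Sub_j(H)$.
As ${\cal G}_1$ and ${\cal G}_2$ are the classes of all graphs and of all bipartite graphs,
we assume $k\geq 3$ throughout.

The classes ${\cal G}_3$ and ${\cal G}_4$ were determined in \cite{bor},
as were the graphs of girth at least $k$ in ${\cal G}_k$ for odd $k$.
Li and Wang \cite{lw} recently treated even $k$ under the same girth condition.
Malyshev and Mokeev studied the variant in which all subgraphs must satisfy $\nu_k=\tau_k$.
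They described it for $k=4$ and $k=5$ \cite{mm4,mm5}, and partially for odd $k$ \cite{mmodd}.
It was conjectured in \cite[Conjecture 10]{bor} that this variant always coincides with ${\cal G}_k$.

Call $G$ {\it admissible} if $k\tau_k(F)\leq n(F)$ for every induced subgraph $F$ of $G$.
The inequality then holds for all subgraphs.
Every graph in ${\cal G}_k$ is admissible, because $k\nu_k(F)\leq n(F)$.
This counting argument underlies the necessary conditions in \cite{bor}.
Our main result is a near converse.

\begin{theorem}\label{main}
A graph $G$ belongs to ${\cal G}_k$ if and only if it is admissible, and
$\nu_k(F)=\tau_k(F)$ for every induced subgraph $F$ of $G$ with $\nu_k(F)\leq 7$.
\end{theorem}

The second condition cannot be dropped.
Unlike the first, it is not inherited by arbitrary subgraphs,
and the conjecture mentioned above is false.

\begin{theorem}\label{counter}
For every $k\geq 42$, some graph $G\in {\cal G}_k$ of order $2k$ has an edge $e$
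with $\nu_k(G-e)=1$ and $\tau_k(G-e)=2$.
\end{theorem}

We derive Theorem \ref{main} from a structural result.
A {\it leg} of order $w\geq 0$ with {\it root} $v$ is a path on $w$ new vertices, one end of which is joined to $v$.
A {\it legged block} arises from a $2$-connected graph $B$
by attaching one leg of order at most $k-2$ to each vertex.
A cycle is {\it long} if its order exceeds $k$.
The next theorem applies to every non-trivial block of a graph in ${\cal G}_k$,
together with any choice of such legs.

\begin{theorem}\label{structure}
Let $G$ be an admissible legged block.
If $G$ has no long cycle, then $\nu_k(G)\leq 7$.
If $G$ has a long cycle, then there is a connected multigraph $H$ containing a cycle such that
\begin{enumerate}[(i)]
\item $Sub_k(H)\subseteq G$, and every $k$-path in $G$ contains a vertex of $H$, or
\item $k$ is even, $H$ is bipartite, $Sub_{k/2}(H)\subseteq G$,
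and every $k$-path in $G$ contains two vertices that are adjacent in $H$.
\end{enumerate}
\end{theorem}

Each of (i) and (ii) implies $\nu_k(G)=\tau_k(G)$, by the arguments of \cite[Lemmas 3 and 4]{bor}, which we recall.
In a connected multigraph with a cycle, the vertices can be assigned distinct incident edges.
In case (i), each vertex of $H$ forms a $k$-path with the interior of its edge,
so $\nu_k(G)\geq n(H)\geq\tau_k(G)$.
In case (ii), make the assignment after contracting a maximum matching of $H$.
Each subdivided matching edge forms a $k$-path with the interior of the edge assigned to it,
so $\nu_k(G)\geq\nu(H)=\tau(H)\geq\tau_k(G)$.

The following lemma reduces Theorem \ref{main} to legged blocks.

\begin{lemma}\label{reduction}
If $G\notin{\cal G}_k$, but all proper induced subgraphs of $G$ belong to ${\cal G}_k$,
then $G$ has a spanning subgraph that is a legged block with the same values of $\nu_k$ and $\tau_k$.
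\end{lemma}
{\it Proof:} The graph $G$ is connected, and every vertex $x$ satisfies
$$\tau_k(G-x)=\nu_k(G-x)=\nu_k(G)=\tau_k(G)-1\geq 1.$$
Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ have order at least $2$ and share only $x$.
We claim that some $G_i$ has order less than $k$ and a Hamiltonian path starting in $x$.

Let $n_i=\nu_k(G_i-x)=\tau_k(G_i-x)$.
Since $\nu_k(G)=n_1+n_2$, we have $\tau_k(G_i)=\nu_k(G_i)=n_i$,
and no minimum cover of $G_i$ contains $x$.
Let $c_i\leq k-2$ be the minimum, over all minimum covers $X$ of $G_i$,
of the length of a longest path from $x$ in $G_i-X$.
As $\tau_k(G)>n_1+n_2$, we have $c_1+c_2\geq k-1$.
Choose paths $Q_i$ from $x$ in $G_i$ with $\|Q_i\|\leq c_i$ and $\|Q_1\|+\|Q_2\|=k-1$.

Suppose that neither $Q_i$ spans $G_i$.
The proper induced subgraph on $V(G_1)\cup V(Q_2)$ has no cover of size $n_1$,
so it has $n_1+1$ disjoint $k$-paths.
One of them leaves $G_1$ through $x$.
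Hence $G_1$ contains a path from $x$ of length $\|Q_1\|$ that avoids a $k$-matching of size $n_1$ in $G_1$.
The same holds for $G_2$, which gives the contradiction $\nu_k(G)>n_1+n_2$ and proves the claim.

For every cutvertex $x$, the graph $G-x$ has a component of order at least $k$, and by the claim only one.
Orient each edge $xB$ of the block-cutvertex tree towards $B$ if $B-x$ lies in that component, and towards $x$ otherwise.
Some block $B$ is a sink.
By the claim, the part of $G$ attached to $B$ at a vertex $x$ is spanned by a leg of order at most $k-2$.
Let $G'$ consist of $B$ and these legs.
Every $k$-path of $G$ meets $B$,
and replacing its end segments by initial parts of legs
gives a $k$-path of $G'$ with the same vertices in $B$.
In both graphs, two $k$-paths intersect only if they intersect in $B$,
and some minimum cover lies in $B$.
Thus the parameters of $G$ and $G'$ agree.
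In particular, $G'$ is not a path, so $B$ is $2$-connected. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{main}:}
Necessity is clear.
If an admissible graph is not in ${\cal G}_k$,
let $F$ be a minimal induced subgraph with $\nu_k(F)<\tau_k(F)$.
The legged block provided by Lemma \ref{reduction} is admissible
and satisfies neither (i) nor (ii).
Hence $\nu_k(F)\leq 7$ by Theorem \ref{structure}. $\Box$

\medskip

\noindent Sections 2 and 3 establish the two parts of Theorem \ref{structure},
and Section 4 contains the proof of Theorem \ref{counter}.

\section{Blocks without long cycles}

In this section, $G$ is an admissible legged block without long cycles,
$B$ is its non-trivial block, and $m=\lfloor k/2\rfloor$.
Every path of order at least $k$ meets $B$ in a subpath with at least two vertices.
We use only one consequence of admissibility:
\begin{equation}\label{three}
\mbox{\it Three paths of order at least $k$ without a common vertex span at least $2k$ vertices.}
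\end{equation}
A {\it sun} is a subgraph of $G$ consisting of a cycle and disjoint legs, of any orders, with distinct roots on the cycle.
An {\it arc} is a subpath of the cycle.
A leg is {\it long} if its order is at least $m$.

\begin{lemma}\label{twolegs}
Let two roots divide the cycle of a sun into arcs of lengths $\alpha\geq\beta$.
If their legs have order at least $k-\alpha$ each, and at least $k-2$ together, then $\alpha=\beta$.
\end{lemma}
{\it Proof:} Shorten the legs to orders that are at least $k-\alpha$ and have sum $\max\{2(k-\alpha),k-1-\beta\}$.
Each leg, with its root and the interior of the first arc, forms a path of order at least $k$.
So do both legs with the second arc.
These three paths have no common vertex, and they span $\max\{2k-\alpha+\beta,k-1+\alpha\}$ vertices.
As $\alpha<k$, the statement follows from (\ref{three}). $\Box$

\begin{lemma}\label{base}
Let $u,v,v',u'$ lie in this order on the cycle of a sun, where only $v$ and $v'$ may coincide.
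Let their legs have orders $w,z,z',w'$,
and let the arcs $uv$, $vv'$, $v'u'$, $u'u$ have lengths $g,d,g',x$.
Suppose that $d=0$ or $d\geq x-1$, and that
$$w+x+w'=k-1,\qquad w+g+d+z'\geq k-1,\qquad w'+g'+d+z\geq k-1.$$
Then $g\geq w'+2$ or $g'\geq w+2$.
\end{lemma}
{\it Proof:} The legs at $u$ and $u'$ and the arc $u'u$ form a $k$-path, which we call the {\it base}.
A second path runs from the leg at $u$ along the arc $uvv'$ into the leg at $v'$,
where it uses $\max\{0,k-1-w-g-d\}$ vertices.
A third one runs symmetrically from the leg at $u'$ into the leg at $v$.
The three paths have order at least $k$ and no common vertex.
The number of their vertices outside the base is at most the largest of
$$g+d+g'-1,\qquad k-2-w+g',\qquad k-2-w'+g,\qquad k-2+x-d.$$
The last term can be omitted if $d=0$, as the two paths then end in the same leg.
The first term is less than $k$, and so is the last if $d\geq x-1$.
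By (\ref{three}), one of the other two is at least $k$. $\Box$

\medskip

\noindent A {\it central path} of a sun is a $k$-path consisting of an arc, its {\it middle},
and two legs that are not long.
A {\it feature} is either a central path or a long leg with its root.
Every path of order at least $k$ that meets a cycle in a subpath contains a feature for that cycle.

\begin{lemma}\label{features}
If a sun has three disjoint features, then exactly one of them is a long leg.
In particular, no sun has four disjoint features.
\end{lemma}
{\it Proof:} By Lemma \ref{twolegs}, both arcs between the roots of two long legs have length at most $m$.
We exclude three cases.

\medskip

\noindent {\bf Case 1} {\it There are three long legs.}

\medskip

\noindent Let their roots divide the cycle into arcs of lengths $x,g,g'$, with $x$ smallest.
Shorten the legs at the ends of the first arc to orders $w,w'\leq m$ with $w+w'=k-1-x$.
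Then $w,w'\geq k-1-x-m$, so Lemma \ref{base} applies with $d=0$.
But $g,g'\leq m-x\leq\min\{w,w'\}+1$, a contradiction.

\medskip

\noindent {\bf Case 2} {\it There are two long legs and a central path.}

\medskip

\noindent Use the notation of Lemma \ref{base}, with the central path as base and the long legs at $v$ and $v'$.
Since $g+x+g'\leq m$, we have $w,w'\geq k-x-m\geq g+g'$.
If $d\geq x$, this contradicts Lemma \ref{base}.
If $d<x$, shorten the long legs to orders $z\geq w$ and $z'\geq w'$ with $z+z'=k-1-d$.
With the arc $vv'$ they form a new base,
and Lemma \ref{base}, with the two pairs of legs exchanged, is again contradicted.

\medskip

\noindent {\bf Case 3} {\it There are three central paths $P_1,P_2,P_3$.}

\medskip

\noindent Let $h=(k-1)/2$, and let the middles have lengths $x_1,x_2,x_3$, with $x_1$ smallest.
Each leg of $P_i$ has order more than $h-x_i$.
Apply Lemma \ref{base} with base $P_1$,
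where the arc $vv'$ consists of the other two middles and the gap between them.
The hypotheses hold since $d>x_2+x_3$.
Thus some gap next to $P_1$, say the one between $P_1$ and $P_2$,
has length $\gamma$ with $\gamma+x_2\geq\gamma+x_1>h+2$.
As the cycle is not long, $x_3<k/2$.
Hence the lemma also applies with base $P_3$ and $d=x_1+\gamma+x_2$.
It shows that the middle of $P_3$ and an adjacent gap have total length more than $h+2$.
We have found two edge-disjoint arcs of length more than $k/2$, a contradiction. $\Box$

\medskip

\noindent A {\it chain} is a sequence $P_1,\ldots,P_r$ of disjoint $k$-paths
such that $V(P_j)$ separates $P_i$ from $P_\ell$ in $G$ whenever $i<j<\ell$.

\begin{lemma}\label{chain}
All but at most one of the paths of any $k$-matching ${\cal P}$ can be arranged in a chain.
\end{lemma}
{\it Proof:} For ${\cal Q}\subseteq{\cal P}$, let $B_{\cal Q}$ be the simple graph obtained from $B$
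by contracting $P\cap B$ to a vertex, called a {\it terminal}, for every $P\in{\cal Q}$.
All cutvertices of $B_{\cal Q}$ are terminals.
Suppose that $j$ terminals are joined to a cycle of $B_{\cal Q}$ by disjoint, possibly trivial, paths.
Undoing the contractions yields a sun with $j$ disjoint features,
in which each non-trivial joining path gives a long leg.
By Lemma \ref{features}, $j\leq 3$, and if $j=3$, then at most one joining path is non-trivial.

Any three or four vertices of a $2$-connected graph can be joined to some cycle in this way.
Indeed, take a cycle $C$ through as many of them as possible, hence at least two.
Each missing vertex has two paths to $C$ that share only their start.
By the choice of $C$, if $C$ contains three of the given vertices, at most one of these paths ends in one of them.
If $C$ contains only two, neither path does, and Menger's theorem provides the required disjoint paths.
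Consequently,
\begin{itemize}
\item every block of $B_{\cal Q}$ contains at most three terminals, and
\item if it contains three, at most one of them separates the rest of the block from a further terminal.
\end{itemize}
In the incidence tree of the blocks and terminals of $B_{\cal P}$,
let $T$ be the smallest subtree containing all terminals.
A path of ${\cal P}$ separates two others exactly if it lies between them in $T$.
If ${\cal Q}$ is the set of leaves of $T$, then the terminals of $B_{\cal Q}$ therefore lie in one block.
So $T$ has at most three leaves.
If $T$ is a path, we are done.
Otherwise, $T$ has three branches at its vertex of degree $3$.
If two branches contain at least two terminals each,
let ${\cal Q}$ consist of their leaves and the innermost terminal of each of the three branches.
Then $B_{\cal Q}$ violates the second item.
Hence some branch contains only one terminal, and all other terminals form a chain. $\Box$

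\medskip

\noindent {\it Proof of the first part of Theorem \ref{structure}:}
Let $L$ and $L'$ be disjoint paths of order at least $k$ that are separated by a $k$-path $P$ disjoint from both.
By Menger's theorem there are disjoint paths $R$ and $R'$ from $L$ to $L'$, with no internal vertex in $L\cup L'$.
Let $R$ join $p\in V(L)$ to $q\in V(L')$, and let $R'$ join $p'\in V(L)$ to $q'\in V(L')$.
The union of $L,L',R,R'$ is a sun.
Let $w(\cdot)$ denote the orders of its legs,
and let $x$ and $y$ be the lengths of its arcs $pp'$ in $L$ and $qq'$ in $L'$.
Both $R$ and $R'$ meet $P$, so a subpath $E$ of $P$ joins some $a\in V(R)$ to some $b\in V(R')$
and is otherwise disjoint from the sun.
Let $D$ and $D'$ be the cycles through $E$ that contain the arcs $pp'$ and $qq'$, respectively.

\medskip

\noindent {\bf Claim 1} {\it If $L$ and $L'$ are $k$-paths, then the sun together with $E$ contains a path of order at least $k+m$.}

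\medskip

\noindent By symmetry, let $z=w(q)$ be the smallest of the four leg orders.
Following $R$ from $a$ to $q$, and then $L'$ through $q'$ to its end,
gives a leg of $D$ at $a$ of order at least $k-z$.
Lemma \ref{base} applies to $D$ with base $L$ and $v=v'=a$.
So one of the arcs $pa$ and $p'a$ of $D$ outside $L$ has length at least $z+2$.
This arc, the leg at $a$, and the longer part of $L$ at the other end of the arc form the desired path.

\medskip

\noindent {\bf Claim 2} {\it One of $L$ and $L'$ has order less than $k+m$.}

\medskip

\noindent Suppose not.
Since $L'$ contains a feature, Lemma \ref{features} implies that one leg of $L$ is not long, say $w(p)<m$.
Then $w(p')\geq k-x$, and the part of $L$ from $p$ through $p'$ has order more than $k$.
In particular, $D'$ has a leg of order at least $k$ at $a$.
For each $c\in\{a,b\}$, some arc of $D$ from $p'$ to $c$ has length more than $x$.
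So Lemma \ref{twolegs} shows:
\begin{equation}\label{anti}
\parbox{13cm}{\it If $D$ has a leg of order at least $k$ at $c\in\{a,b\}$ that avoids $L$, then $c$ and $p'$ are antipodal on $D$.}
\end{equation}
Likewise, $w(q)<m$ or $w(q')<m$, and the corresponding statements hold for $L'$.

If $w(q)<m$, then $a$ is antipodal to $p'$ on $D$ and to $q'$ on $D'$.
On the cycle of the sun, the arc from $p'$ to $q'$ through $a$ thus exceeds the other arc by $2\|E\|$.
Its length is more than $x+y$, while $w(p')\geq k-x$, $w(q')\geq k-y$, and $x+y<k$.
This contradicts Lemma \ref{twolegs}.

If $w(q')<m$, then $w(q)\geq k-y$, and $a$ is antipodal to $q$ on $D'$.
Hence the part of $R$ from $a$ to $q$ has length more than $y$.
With the leg at $q$, it gives $D$ a leg of order at least $k$ at $a$.
Through $q'$ and $L'$, the cycle $D$ also has such a leg at $b$.
By (\ref{anti}), both $a$ and $b$ are antipodal to $p'$ on $D$.
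This contradiction proves Claim 2.

\medskip

\noindent If $\nu_k(G)\geq 8$, then Lemma \ref{chain} yields a chain $P_1,\ldots,P_7$.
The connected graph constructed above for $(L,P,L')=(P_1,P_2,P_3)$ avoids $P_4$,
because $P_3$ separates $P_1$ from $P_4$.
By Claim 1, the component of $G-V(P_4)$ containing $P_1$ has a path of order at least $k+m$.
So does the component containing $P_7$, contrary to Claim 2. $\Box$

\section{Blocks with long cycles}

Now let $G$ be an admissible legged block with a long cycle.
As in \cite[Lemma 2]{bor}, every cycle of order at least $k$ has order divisible by $k$.
A {\it class} of a cycle $C$ of order $pk$ is a set of $p$ vertices whose distances on $C$ are multiples of $k$.
The classes are exactly the covers of $C$ with at most $p$ vertices.
This gives the first of the following facts.
The second follows by continuing $L$ along $C$, away from the nearest vertex of $X$.
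Both are used in \cite{bor}; see also \cite[Lemma 2.5]{lw}.
\begin{enumerate}[(F1)]
\item If $C\subseteq F\subseteq G$ and $n(F)<n(C)+k$, then $F$ has a cover that is a class of every cycle of order $n(C)$ in $F$.
\item If a path $L$ meets $C$ only in its end $v$, and a class $X$ covers $C\cup L$, then $v\in X$ or $\|L\|<{\rm dist}_C(v,X)$.
\end{enumerate}
The next lemma bounds the number of vertices needed to rule out all classes by (F2).
For a function $w$ from $\mathbb{Z}_k$ to the non-negative integers,
say that $u$ {\it excludes} $r$ if their cyclic distance lies between $1$ and $w(u)$.
Call $w$ {\it complete} if every element is excluded by some element.

\begin{lemma}\label{balls}
If $w$ is a pointwise minimal complete function, then $\sum_u w(u)<k$,
or $k$ is even and $w(u)=w(u+k/2)=k/2$ for some $u$.
\end{lemma}
{\it Proof:} Assume that the second alternative fails.
By minimality, $w\leq k/2$, and for each $u$ with $w(u)>0$
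some $r_u$ at distance $w(u)$ from $u$ is excluded by $u$ only.
Let $I_u$ be an arc of length $w(u)$ of the circle $\mathbb{R}/k\mathbb{Z}$, directed from $u$ to $r_u$.
Two arcs {\it overlap} if they share an interior point.

Suppose that $I_u$ and $I_v$ overlap, where $u\neq v$ and $w(u)\leq w(v)$.
Their directions are opposite, since otherwise $r_u$ or $r_v$ is excluded twice.
Then $r_u$ is within distance $w(v)$ of $v$, so $r_u=v$ and $I_u\subseteq I_v$.
We call $u$ the {\it plug} of $v$. It is the only element excluding $v$.
Either $w(u)=w(v)$, and $u$ and $v$ are plugs of each other,
or $w(v)>2w(u)$, because $u$ does not exclude $r_v$.
For every $v$ with a plug,
let $J_v$ be the arc of length $(w(v)+1)/2$ leaving $v$ in the direction opposite to $I_v$.

The arc $J_v$ overlaps neither $I_v$ nor the arc $I_u$ of its plug.
Any other arc $I_{v'}$ avoids $v$.
If it overlaps $J_v$, then one of its ends is within distance $w(v)/2$ of $v$.
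This end is excluded by $v$, so it is $v'$.
As $v'$ does not exclude $v$, we have $w(v')<w(v)/2$.
But then $v$ excludes $r_{v'}$, a contradiction.

If $J_v$ and $J_{v'}$ overlap, then $v$ and $v'$ have distance at most $\max\{w(v),w(v')\}$.
So one excludes the other and is its plug, and it follows that they are plugs of each other.
Then an overlap requires $2w(v)+1>k$, which is the second alternative.

Now replace $I_u$ by $J_v$ whenever $u$ is the plug of $v$ and $w(v)>2w(u)$.
For each pair $u,v$ of mutual plugs, replace one of $I_u,I_v$ by the two arcs $J_u,J_v$.
Each replacement increases the total length, and no two resulting arcs overlap.
So we are done unless there are no plugs and the arcs $I_u$ tile the circle.
In that case they all have the same direction, as the $r_u$ are distinct.
Choose $v$ with $w(v)$ maximum, and let $r_u=v$ and $r_{u'}=u$.
Since $v$ excludes $u$, we get $u'=v$.
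Thus $w(u)+w(v)=k$, which is again the second alternative. $\Box$

\medskip

\noindent An {\it ear} of a subgraph is a path that has two distinct ends, but no edge and no other vertex, in that subgraph.

\begin{lemma}\label{ears}
Let $E$ be an ear of a long cycle $C$ with ends $s$ and $t$, and let $A$ be a shortest arc of $C$ between them.
Then either $A\cup E$ is long and $2\|A\|\equiv 2\|E\|\equiv 0\pmod k$,
or $\|E\|=\|A\|\leq k/2$.
In the second case, in which we call $E$ {\rm short},
the interiors of $A$, of $E$, and of the other arc lie in three different components of $G-\{s,t\}$,
and every $s$-$t$-path through one of the first two has length $\|A\|$.
\end{lemma}
{\it Proof:} The cycle formed by $E$ and the other arc shows that $\|E\|\equiv\|A\|\pmod k$,
which gives the two cases.
Let $E$ be short. The roles of $A$ and $E$ are then symmetric.

Suppose that a path in $G-\{s,t\}$ joins the interior of $A$ or $E$ to $C-V(A)$.
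Take a shortest such path $R$, say from $u\in V(A)$ to $v$.
Let $C_s$ be the cycle that follows $A$ from $s$ to $u$, then $R$, and then $C$ from $v$ to $s$ avoiding $t$.
Define $C_t$ symmetrically.
Their lengths sum to more than $2k$, so we may assume that $C_s$ is long.
Going from $s$ to $u$ through $E$ and $t$ instead
lengthens $C_s$ by $2\,{\rm dist}_A(u,t)$, which lies strictly between $0$ and $k$.
This is impossible, so no such path exists.

Next, let $A'$ be an $s$-$t$-path that meets the interior of $A$.
It consists of edges of $A$ and of ears of $C$ whose ends lie on $A$ at distance less than $k/2$.
These ears are short.
By the previous paragraph, applied to such an ear, $A'$ avoids the interior of the corresponding arc.
We can therefore replace the ears by their arcs, one at a time, and obtain $\|A'\|=\|A\|$.

Finally, suppose that an $s$-$t$-path $A'$ passes through the component containing the interior of $A$,
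but avoids that interior.
It is an ear of $C$, so $\|A'\|\geq\|A\|$.
A shortest path between the two interiors within that component
yields two $s$-$t$-paths that meet the interior of $A$ and have total length more than $2\|A\|$.
This contradiction completes the proof. $\Box$

\medskip

\noindent Fix a maximal $2$-connected subgraph $S$ of $G$ all of whose cycles are long.
Its vertices of degree at least $3$ are {\it branch vertices}.
If a branch vertex $v$ lies on a cycle $C$ of $S$, then $S$ contains an ear of $C$ starting in $v$.
This ear is not short, so
\begin{equation}\label{branch}
\mbox{\it some path of length $\lceil k/2\rceil-1$ starts in $v$ and otherwise avoids $C$.}
\end{equation}
Applying (F1) and (F2) to two such paths shows that
$2\,{\rm dist}_C(v,v')\equiv 0\pmod k$ for all branch vertices $v,v'$ on $C$.
Hence, if $S$ is not a cycle, then
$S=Sub_k(H)$ for a multigraph $H$ if $k$ is odd,
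and $S=Sub_{k/2}(H)$ for a simple $2$-connected bipartite graph $H$ if $k$ is even.

Every ear $E$ of $S$ is a short ear of some cycle of $S$.
To see this, note that by maximality $E$ forms a cycle of order at most $k$ with a path $A$ in $S$.
If $E$ is not short for some cycle of $S$ through its ends, then $\|E\|\geq k/2$, so $\|A\|\leq k/2$.
Thus $A$ has at most one internal branch vertex.
Since any two edges of $S$ lie on a common cycle, $A$ lies on a cycle of $S$, and $E$ is short for that cycle.

Call the arc $A$ corresponding to such an ear $E$ {\it doubled}.
It has no internal branch vertex,
since by Lemma \ref{ears} an ear starting there would end on $A$ and be short.
So every vertex of $S$ lies on a cycle of $S$ containing $A$.
By Lemma \ref{ears}, the ends of $A$ separate the interior of $A$, the interior of $E$, and $S-V(A)$ from one another.
In particular, a doubled arc with an end in the interior of $A$ is contained in $A$.

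A {\it peg} is a vertex of $S$ that is not interior to a doubled arc.
The preceding observations give the following picture.
\begin{itemize}
\item Two pegs that are consecutive along $S$ are adjacent in $S$ or are the ends of a maximal doubled arc.
There are no other edges between pegs.
\item After all pegs are deleted, every component is either a leg of $G$
or a {\it strand} of a maximal doubled arc $A$, that is, a component whose neighbors are the two ends of $A$.
Each such $A$ has at least two strands, and every path between its ends through a strand has length $\|A\|$.
\end{itemize}
Let $C$ be a cycle of $S$.
The strands of $C$ are those of the maximal doubled arcs on $C$.
A {\it variant} of $C$ arises by rerouting these arcs arbitrarily through their strands.
For a peg $v$ on $C$, let $\rho_C(v)$ be the maximum length of a path in $G$
that starts in $v$ and contains no other peg of $C$.
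Apart from $v$, such a path lies in one strand of $C$ or avoids all variants.
If $v$ is not a branch vertex, then $\rho_C(v)$ does not depend on $C$, and we write $\rho(v)$.

For a cycle with pendant paths, condition (I) below goes back to \cite[Lemma 7]{bor} and \cite{mmodd}.

\begin{lemma}\label{types}
Every cycle $C$ of $S$ satisfies one of the following conditions.
\begin{enumerate}[(I)]
\item Some class $X$ of $C$ consists of pegs, and $\rho_C(v)<{\rm dist}_C(v,X)$ for all other pegs $v$ on $C$.
\item $k$ is even, a set $Y$ of pegs divides $C$ into arcs of length $k/2$,
$\rho_C(v)<{\rm dist}_C(v,Y)$ for all other pegs $v$ on $C$,
and every path that starts in $Y$ and otherwise lies in a strand of $C$ has length less than $k/2$.
\end{enumerate}
\end{lemma}
{\it Proof:} Number the vertices along $C$ modulo $k$, and number each variant so that the pegs keep their numbers.
This identifies the classes with $\mathbb{Z}_k$.
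Let $W(r)$ be the largest value of $\rho_C$ at a peg with number $r$, or $0$ if there is no such peg.
We first show that
\begin{equation}\label{cheap}
\mbox{\it no complete function $w\leq W$ has sum less than $k$.}
\end{equation}
Otherwise, realize each positive value of $w$ by a path $L_v$ from a peg $v$, as in the definition of $\rho_C(v)$.
We build a graph $F$ from these paths, the edges of $C$ between pegs,
and one or two routes for each maximal doubled arc on $C$.
Let such an arc have ends $s,t$ and length $b$.
If one of its strands meets neither $L_s$ nor $L_t$, take a single route through that strand.
Otherwise, there are exactly two strands, one containing $L_s-s$ and one containing $L_t-t$.
The first has an $s$-$t$-path that follows $L_s$ for $i\geq 1$ edges and then avoids $L_s$.
The second has a similar path that follows $L_t$ for $j\geq 1$ edges.

If $i+j\geq b$, take both routes.
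Together with $L_s$ and $L_t$, they use at most $b-1+\|L_s\|+\|L_t\|$ vertices of the two strands.
If $i+j<b$, note that there are a path of length $b-2i+\|L_s\|$ from $t$ into the first strand
and a path of length $b-2j+\|L_t\|$ from $s$ into the second.
Their lengths sum to more than $\|L_s\|+\|L_t\|$.
So one of $L_s,L_t$ can be replaced by a path with the same start and length in the other strand,
after which a single route suffices.

Now $n(F)<n(C)+k$, and for each $v$ some variant in $F$ meets $L_v$ only in $v$.
By (F1) and (F2), some class is not excluded by $w$. This proves (\ref{cheap}).

If $W$ is not complete, a class $X$ that is not excluded satisfies the inequalities in (I).
It consists of pegs, because the ends of a maximal doubled arc of length $b$ satisfy $\rho_C\geq b-1$,
and so exclude its interior.

Let $W$ be complete.
By Lemma \ref{balls} and (\ref{cheap}), $k=2m$ is even,
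and there are pegs $y_0,y_1$ with $\rho_C(y_i)\geq m$ whose numbers differ by $m$.
Let $Y$ be the union of their classes.
The value $m$ at $y_i$ excludes every class but its own.
A peg $v\notin Y$ with $\rho_C(v)\geq{\rm dist}_C(v,Y)$
would exclude one of these two classes with a value less than $m$, contrary to (\ref{cheap}).
This gives the inequalities in (II), and it follows as before that $Y$ consists of pegs.

It remains to rule out a path $L$ of length $m$ from some $s\in Y$ into a strand $K$ of $C$.
Let $y\in\{y_0,y_1\}$ lie in the class not containing $s$,
and let $L'$ be a path of length $m$ from $y$ with no other peg of $C$.
If $L'$ avoids $K$, take a variant that contains the first edge of $L$ and meets $L'$ only in $y$.
By (F1) and (F2), the class of $y$ covers the union of this variant, $L$, and $L'$.
But $L$ and the $m-1$ vertices on the other side of $s$ form a $k$-path that avoids this class.

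So $L'$ enters $K$, and all $s$-$y$-paths through $K$ have length $m$.
We may assume that $L$ and $L'$ intersect.
Indeed, if they do not, let a shortest path between them in $K$ leave $L$ after $i$ edges
and meet $L'$ after $j$ edges, where $i\geq j$ by symmetry.
Its length is $m-i-j$.
Follow $L$, this path, and then $L'$ away from $y$; the first $m$ edges give a new choice of $L$ that meets $L'$.
Now (F1) applies to $L\cup L'$ and a variant avoiding $K$.
By (F2), the resulting class contains both $s$ and $y$, a contradiction. $\Box$

\medskip

\noindent {\it Proof of the second part of Theorem \ref{structure}:}
Call a subdivided edge of length $k/2$ in $S$ {\it light} if its ends are pegs,
each internal peg $v$ is at distance more than $\rho(v)$ from both ends,
and every path from an end into one of its strands has length less than $k/2$.
We claim that one of the following holds.
\begin{enumerate}[(a)]
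\item $S=Sub_k(H)$, all vertices of $H$ are pegs, and $\rho(v)<{\rm dist}_S(v,V(H))$ for all other pegs $v$.
\item $S=Sub_{k/2}(H)$ with $H$ bipartite, and all subdivided edges are light.
\end{enumerate}
If $S$ is a cycle, this is Lemma \ref{types}. So assume that it is not.
If $k$ is odd, then every cycle of $S$ satisfies (I),
and $X$ contains its branch vertices by (\ref{branch}). This gives (a).

Let $k$ be even and $S=Sub_{k/2}(H)$.
By (\ref{branch}), in (I) the set $X$ is the intersection of $C$ with a partite set of $H$,
and in (II) we have $Y=V(C)\cap V(H)$.
Suppose that some edge $e$ of $H$ is not light.
Then all cycles through $e$ satisfy (I).
They do so with the same partite set $U$, since the occurrence of both would make $e$ light.
Let $v\in V(H)\setminus U$, and take a shortest cycle of $H$ through $e$ and $v$.
It has no chord at $v$.
If $v$ had a third neighbor in $H$, the corresponding cycle $C$ of $S$ would thus have $\rho_C(v)\geq k/2$, contrary to (I).
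Hence $S$ is the $k$-subdivision of a multigraph with vertex set $U$.
As every edge lies on a cycle through $e$, (a) follows. This proves the claim.

Recall that two pegs that are consecutive on a path of $G$ are also consecutive along $S$, at the same distance.

Assume (a), and let $P$ be a $k$-path avoiding $V(H)$.
If $P$ contains no peg, it lies in a strand.
One of the two neighbors $v$ of this strand is not in $V(H)$, and $\rho(v)>k/2$, a contradiction.
Otherwise, the pegs of $P$ occur in order along one subdivided edge $xx'$, say from $u$ to $v$.
Then
$$\|P\|\leq\rho(u)+{\rm dist}(u,v)+\rho(v)\leq({\rm dist}(x,u)-1)+{\rm dist}(u,v)+({\rm dist}(v,x')-1)=k-2,$$
with distances taken along that edge. This contradiction proves (i).

Assume (b).
A path that starts in $y\in V(H)$, contains no other vertex of $H$, and avoids the leg of $G$ at $y$
has length less than $k/2$.
Indeed, either it stays in a strand,
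or its last peg $v$ is interior to a light edge, and its length is at most ${\rm dist}(y,v)+\rho(v)<k/2$.
It follows that every $k$-path meets $V(H)$,
since otherwise it would give such a path of length more than $k/2$.
A $k$-path with exactly one vertex $y$ of $H$ contains the first $k/2$ vertices of the leg at $y$.
A $k$-path with several vertices of $H$ contains two that are adjacent in $H$.
For each $y\in V(H)$ whose leg has order at least $k/2$,
add the $(k/2)$-th vertex of that leg to $H$ as a new neighbor of $y$.
The resulting graph satisfies (ii). $\Box$

\section{Deleting an edge from a graph in ${\cal G}_k$}

We construct a graph with $\nu_k=\tau_k=2$ in which deleting any vertex lowers $\tau_k$,
while deleting a certain edge lowers only $\nu_k$.
Let $k\geq 42$, $q=\lfloor k/6\rfloor-1$, and $w=k-4q-4$. Then
$$q\geq 6\qquad\mbox{and}\qquad 2q+2\leq w\leq 2q+7<4q.$$
Take five vertices $x,s,b,c,d$ and four internally disjoint paths:
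\begin{itemize}
\item $R$ from $x$ to $s$ with $2q-3$ internal vertices,
\item $M$ from $s$ to $b$ with $4$ internal vertices,
\item $D$ from $b$ to $d$, and $E$ from $b$ to $c$, each of length $q$.
\end{itemize}
Let $c'$ be the neighbor of $c$ on $E$.
Let $J$ arise by adding the edges $xd$, $sc$, $dc'$, and $e=dc$.
Its order is $4q+4$.

\begin{lemma}\label{gadget}
The graph $J$ has the following properties.
\begin{enumerate}[(i)]
\item The path $A$ formed by $xd$, $D$, $E$, and $cs$, which has order $2q+3$, is the unique longest $x$-$s$-path.
\item Every path from $x$ in $J-s$ has order at most $2q+2$.
\item Every path from $x$ of order at least $4q+1$ begins with $R$ followed by $M$.
\item $J$ has a Hamiltonian path from $x$. The graph $J-e$ has none, but it has a path from $x$ that misses only $c$.
\end{enumerate}
\end{lemma}
{\it Proof:} (i) The path $R$ has order $2q-1$.
Every other $x$-$s$-path avoiding $b$ has order at most $5$.
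One that uses $M$ has order at most $q+8<2q+3$.
The only remaining one is $A$.

(ii) This is clear for a subpath of $R$, and for a path within $\{x\}\cup V(D)\cup V(E)$.
Any other such path ends inside $M$, and extends to an $x$-$s$-path.

(iii) Such a path $Z$ misses at most three vertices, so it meets the interiors of $R$ and $M$.
If $Z$ starts with $xd$, then it enters $R$ from $s$ and ends there.
By (i), its order is at most $(2q+3)+(2q-3)=4q$, which is too small.
So $Z$ begins with $R$.
If it continues with $sc$, then it enters $M$ from $b$ and ends there.
Its subpath from $c$ to $b$ contains at most $q+3$ of the $2q+1$ vertices of $D\cup E$,
so $Z$ misses at least $q-2\geq 4$ vertices.
Hence $Z$ continues along $M$.

(iv) Follow $R$, $M$, $D$, $e$, and then $E$ back to the neighbor of $b$.
This path is Hamiltonian.
Replacing $dcc'$ by $dc'$ gives a path in $J-e$ missing only $c$.
By (iii), a Hamiltonian path from $x$ in $J-e$ would begin with $R$ and $M$, and hence end with $c'c$.
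In between, it would traverse the entire cycle formed by $D$, $dc'$, and $E-c$, from $b$ to $c'$.
This is impossible, as $b$ and $c'$ are not adjacent. $\Box$

\medskip

\noindent {\it Proof of Theorem \ref{counter}:}
Add to $J$ a new path with ends $t$ and $u$ and $2q$ internal vertices, and add the edges $tx$ and $us$.
Attach legs $L_x$, $L_t$, and $L_u$ of orders $w$, $w+2$, and $2q$ to $x$, $t$, and $u$, respectively.
Call the resulting graph $G$.
The new path forms a $k$-path $Q$ with $L_t$ and $L_u$,
and the set $U=V(J)\cup V(L_x)$ of the remaining vertices has exactly $k$ elements.
We examine the $k$-paths that avoid one of $s$, $t$, and $u$.

{\it The only $k$-path avoiding $s$ is $Q$.}
Such a path contains $t$, as all components of $G-\{s,t\}$ have order less than $k$.
By Lemma \ref{gadget}(ii), the longest paths from $t$ in the three directions in $G-s$
have lengths $w+2$, $4q+1$, and $w+1$, the last one passing through $x$.
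The first two sum to $k-1$, and the last is smaller than both.

{\it Every $k$-path avoiding $t$ contains $V(A)\cup V(L_x)$.}
This is clear if its vertex set is $U$.
Otherwise, it uses $us$ and has at most $2q+1$ vertices in $Q$.
So it has a subpath from $s$ within $U$ of order at least $w+2q+3>n(J)$.
This subpath ends in $L_x$, and the statement follows from Lemma \ref{gadget}(i).

{\it Every $k$-path avoiding $u$ contains $V(R)\cup V(M)$.}
Again, this is clear if its vertex set is $U$.
Otherwise, it uses $tx$ and has at most $w+3$ vertices in $Q$.
So it has a subpath from $x$ within $U$ of order at least $4q+1>w+1$.
This subpath lies in $J$, and Lemma \ref{gadget}(iii) applies.

An induced subgraph with $\tau_k\geq 2$ contains $k$-paths of all three kinds.
Since $Q,A,L_x,R,M$ together contain every vertex, it equals $G$.
Thus every proper induced subgraph satisfies $\tau_k\leq 1$, and hence $\nu_k=\tau_k$.
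In $G$ itself, $\{s,t\}$ is a cover,
and by Lemma \ref{gadget}(iv) there is a $k$-path with vertex set $U$, which is disjoint from $Q$.
Therefore $G\in{\cal G}_k$.

Of two disjoint $k$-paths in $G-e$, one would avoid $s$ and so be $Q$.
The other would span $U$, contrary to Lemma \ref{gadget}(iv).
Hence $\nu_k(G-e)=1$.
On the other hand, $G-e$ contains $Q$ and the $k$-path formed by $L_x$, $A$, $u$, and $L_u$.
These two paths share only $u$ and $L_u$.
The leg $L_t$, the vertex $t$, and the path in $J-e$ from Lemma \ref{gadget}(iv)
form a path of order $k+2$ that avoids these vertices.
Hence $\tau_k(G-e)=2$. $\Box$

\section{Conclusion}

Our results do not give an explicit description of the graphs in ${\cal G}_k$ with $\nu_k\leq 7$.
Already the case $\nu_k=1$ includes the question of which connected graphs
have a vertex on all their longest paths, as one sees by letting $k$ be the order of a longest path.
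The graphs $G-e$ of Theorem \ref{counter} are admissible,
so this case cannot be removed from Theorem \ref{main}.

The graphs $G$ of Theorem \ref{counter} are legged blocks without long cycles.
Thus the best constant in Theorem \ref{structure} lies between $2$ and $7$.
For Theorem \ref{main}, we expect that the constant can be lowered to $1$.

\begin{conjecture}
An admissible graph belongs to ${\cal G}_k$ if and only if
none of its induced subgraphs $F$ satisfies $\nu_k(F)=1<\tau_k(F)$.
\end{conjecture}

Finally, ${\cal G}_k$ is closed under taking subgraphs for $k\leq 4$ \cite{bor}, but not for $k\geq 42$.
We do not know the smallest $k$ for which this closure fails.

\end{document}
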